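# Exact thresholds and synchronization zones for bursting polyrhythms in 3-cell central pattern generators

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the stable rhythms of weakly coupled 3-cell motifs of bursting neurons, which have so far been charted numerically. We first treat cells whose phase response is, up to a constant, antisymmetric about the middle of the burst. This class contains the 2θ-burster. We construct an energy function valid for six arbitrary synaptic strengths and unequal intrinsic frequencies, and use it to show that the phase lags either lock or slip. For a solvable family of such cells, we prove that at most five exponentially stable phase-locked rhythms coexist anywhere in this parameter space, at any duty cycle, and we give the exact synchronization zone of each. The homogeneous motif has exactly three, five and then two attractors as the duty cycle grows, with both thresholds in closed form.

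For 2θ-bursters with steep synapses, we prove that the traveling waves change stability at duty cycles 1/3 and 2/3. We establish pentastability at the published cell parameters and find a regime with exactly nine stable rhythms. Finally, for arbitrary cells, we give a necessary and sufficient condition for the oscillatory instability associated with phase jitter.

## Author Summary

Three neurons that inhibit one another can burst in several different orders. Simulations show that the available rhythms depend on the length of the bursts and on the six connection strengths. They can only sample these parameters, however, and they can miss rhythms. We show that a class of such circuits moves downhill on an energy landscape even when all the connections differ. For one family of cells, this lets us list the stable rhythms for every choice of connections. It also reveals six additional rhythms in an established model.

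## Introduction

Central pattern generators (CPGs) are small neural circuits that set the timing of repetitive movements [1]. Some are multifunctional, in that one circuit supports several rhythms [2]. A basic problem is to predict this repertoire from the cells and their synapses.

Wojcik et al. [3] addressed this problem for three leech heart interneurons by computing Poincaré return maps for the phase lags between bursts. With equal inhibitory synapses, they found three stable pacemaker rhythms at a short duty cycle (DC), five rhythms at a medium DC, and two dominant traveling waves at a long DC. Unequal synapses eliminated rhythms and produced phase slipping or small periodic "jitter" of the lags. The authors sketched the synchronization zones, which are the parameter regions where each rhythm is stable. They named the six-dimensional space of synaptic strengths as the obstacle to a full description.

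Similar repertoires were later found for FitzHugh–Nagumo cells [4,5] and for the minimal 2θ-burster, for which Kelley and Shilnikov proposed picturing the map through a pseudo-potential [6]. Recent studies combine phase reduction with synaptic delays [7] and relate non-gradient behavior of the homogeneous motif to the even part of the interaction [8]. In these works the repertoires and their boundaries are obtained numerically.

Several analytical ingredients are known. Weakly coupled oscillators reduce to phase equations [9], and the stability of symmetric states is classical [10]. Networks with odd coupling and *equal reciprocal* strengths have a potential [9,11,12]. Directed rings have been analyzed for sinusoidal coupling [13–15]. We also borrow two devices: weighting a Lyapunov function by cofactors of a Laplacian matrix [16], and describing the locked states of a ring by a single loop parameter [17].

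In this work we show that the 3-cell motif has an energy function without any reciprocity, and we use it to obtain complete lists of rhythms with exact boundaries. To our knowledge, these are the first such results for bursting motifs that cover all six strengths and all duty cycles. They concern weak coupling, and the complete lists require a symmetry of the cell that we do not claim for the leech interneuron.

## Results

We first construct the energy function. We then apply it to homogeneous motifs as the DC varies, and next to motifs with arbitrary synaptic strengths. We end with results that need no symmetry of the cell. The passage from the averaged equations to the return map of the full network is justified in Models and Methods.

### An energy function for the phase lags

#### The averaged equations

We scale the burst period to 1 and measure the phase $\theta$ from the middle of the burst. A cell is described by two periodic functions. The first is the activation $s(\theta)$ of its outgoing synapses. The second is its phase response $Z(\theta)$, the rate at which a unit synaptic input advances its phase.

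Let cell $i$ have frequency $1+\varepsilon\nu_i$, and let the synapse from $j$ to $i$ have strength $\varepsilon g_{ji}\ge0$. For small $\varepsilon$, the slow phase deviations obey

$$\phi_i'=\nu_i+\sum_{j\ne i}g_{ji}H(\phi_i-\phi_j),\qquad H(x)=\int_0^1Z(\theta+x)s(\theta)\,d\theta. \tag{1}$$

We use the three lags $x_1=\phi_2-\phi_3$, $x_2=\phi_3-\phi_1$ and $x_3=\phi_1-\phi_2$. They lie in the plane $P=\{x_1+x_2+x_3=0\}$, which becomes a torus when the lags are taken mod 1. The coordinates of [3] are $\Delta\phi_{21}=x_3$ and $\Delta\phi_{31}=-x_2$.

Fixed points (FPs) are phase-locked rhythms. The traveling waves $(1\prec2\prec3)$ and $(1\prec3\prec2)$ are $x=\pm(\frac13,\frac13,\frac13)$. The pacemaker rhythm $(k\perp\{i\parallel j\})$ has $x_k=0$ and $x_i=x_j=\frac12$. Whenever $i,j,k$ appear together, they are distinct.

We call a cell *mirror symmetric* if $s$ is even and $Z-z_0$ is odd for some constant $z_0$. Then $H=m+G$, where $m=z_0\int s$ and $G$ is odd. Put $w_i=\nu_i+m\sum_jg_{ji}$. Subtracting Eqs. (1) in pairs gives

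$$x'=\begin{pmatrix}w_2-w_3\\w_3-w_1\\w_1-w_2\end{pmatrix}+M\begin{pmatrix}G(x_1)\\G(x_2)\\G(x_3)\end{pmatrix},\qquad 
M=\begin{pmatrix}g_{23}+g_{32}&-g_{13}&-g_{12}\\-g_{23}&g_{13}+g_{31}&-g_{21}\\-g_{32}&-g_{31}&g_{12}+g_{21}\end{pmatrix}. \tag{2}$$

The columns of $M$ sum to zero. Its principal $2\times2$ minors are

$$p_k=g_{ki}g_{kj}+g_{ki}g_{jk}+g_{kj}g_{ik}, \tag{3}$$

and direct multiplication gives $Mp=0$. We assume that all $p_k>0$. This holds when all six synapses are present, when one is missing as in the pyloric motif of [3], and for a one-way ring.

The range of $M$ is then $P$, so the constant vector in (2) equals $Mq$ for some $q$. We call $q$ the *tilt*. It is unique up to adding multiples of $p$. The motif is *balanced* if $w_1=w_2=w_3$, and we then take $q=0$. Identical cells with $m=0$ are balanced for all synaptic strengths.

#### Locking or slipping

Define the energy on $P$ by

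$$E(x)=-\sum_{k=1}^3\frac1{p_k}\int_0^{x_k}\bigl(G(z)+q_k\bigr)\,dz. \tag{4}$$

Where $G$ is differentiable, put $\kappa_k=-G'(x_k)/p_k$ and $\sigma=\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1$. The Hessian of $E$ is the form $Q(\xi)=\sum_k\kappa_k\xi_k^2$ on $P$. Its determinant in the coordinates $(\xi_1,\xi_2)$ is $\sigma$.

**Theorem 1.** *Let $G$ be Lipschitz and all $p_k>0$.*

*(a) $E$ strictly decreases along every nonconstant solution of (2). The FPs are the points at which, for some real $\lambda$,*

$$G(x_k)=\lambda p_k-q_k,\qquad k=1,2,3. \tag{5}$$

*(b) Suppose $G$ is $C^1$ near the three lags of a FP. The FP is a sink, source or saddle when $Q$ is positive definite, negative definite or indefinite, respectively. It has a zero eigenvalue when $\sigma=0$. It never has nonzero purely imaginary eigenvalues.*

*(c) If the FPs are isolated, every solution either converges to a FP or slips, meaning that $\sum_kq_kx_k/p_k\to+\infty$. In a balanced motif every solution converges.*

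*Proof.* Let $u_k=(G(x_k)+q_k)/p_k$ and $L=M\,\mathrm{diag}(p)$, so that $x'=Lu$. The rows and the columns of $L$ both sum to zero, and its off-diagonal entries are nonpositive. Hence

$$E'=-u\cdot Lu=-\frac12\sum_{k\ne l}|L_{kl}|\,(u_k-u_l)^2. \tag{6}$$

Each diagonal entry of $L$ is positive, because $g_{ij}=g_{ji}=0$ would give $p_i=0$. So every index is linked to another in this sum. With only three indices, the sum therefore vanishes exactly when $u_1=u_2=u_3$. This proves (a). It also shows that the symmetric part $L_s$ of $L$ is positive definite on $P$, and that $E'\le-c|x'|^2$ for some $c>0$.

Let $S$ be the symmetric operator on $P$ that represents $Q$. Since $L$ annihilates $(1,1,1)$, the Jacobian of (2) on $P$ is $-LS$. Positivity of $L_s$ gives $\det L|_P>0$, so the determinant of the Jacobian has the sign of $\sigma$. If $\sigma>0$, then $S$ is definite, and $\operatorname{tr}(LS)=\operatorname{tr}(L_sS)$ is nonzero with the sign of $S$. This proves (b).

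If $E$ is bounded below along a solution, then $\int|x'|^2dt<\infty$. Since $x'$ is Lipschitz in time, $x'\to0$. The solution then approaches the discrete set of FPs and converges to one of them. Otherwise $E\to-\infty$. Because $G$ has zero mean, $E+\sum_kq_kx_k/p_k$ is periodic and hence bounded. This proves (c). ∎

Thus jitter, which is a closed orbit in $P$, cannot occur. Moreover, the six strengths and three frequencies affect the FPs and their types only through four numbers: the ratios $p_1:p_2:p_3$ and the tilt modulo $p$. A balanced motif has the same FPs, with the same types, as the balanced reciprocal motif with $g_{ij}=g_{ji}=1/p_k$.

We call a FP *regular* if $G$ is $C^1$ near its lags and $\sigma\ne0$. The words sink, source and saddle will always refer to regular FPs.

#### Sharp synapses

A fast threshold synapse [18] is on during the burst and off otherwise. Let $D$ be the DC and $h=D/2$. In the sharp limit, $s$ is the indicator of $|\theta|<h$, and

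$$G(x)=\int_{x-h}^{x+h}(Z-z_0)\,d\theta,\qquad G'(x)=Z(x+h)-Z(x-h). \tag{7}$$

Theorems 2–5 are stated in this limit.

Suppose that $Z-z_0$ is continuous and positive on $(0,\frac12)$, and define

$$\rho=-\frac{G'(\frac12)}{G'(0)}=\frac{Z(\frac12-h)-z_0}{Z(h)-z_0}. \tag{8}$$

In a balanced motif, synchrony and the three pacemakers solve (5) with $\lambda=0$. Synchrony is a source because $G'(0)>0$. At pacemaker $k$ we have $\kappa_i,\kappa_j>0$ and

$$\sigma=\frac{\rho\,G'(0)^2}{p_1p_2p_3}\,(\rho p_k-p_i-p_j).$$

Hence, for arbitrary strengths in a balanced motif,

$$(k\perp\{i\parallel j\})\ \text{is a sink}\iff\rho\,p_k>p_i+p_j. \tag{9}$$

It is a saddle when the inequality is reversed.

If $Z$ increases strictly on $(-\frac12,\frac12)$, then (7) shows that $G$ has a single hump. It increases on the *rising arc* $|x|<\frac12-h$ and decreases on the *falling arc* $|x-\frac12|<h$.

### Duty cycle thresholds in homogeneous motifs

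Let the cells be identical and all $g_{ij}=1$. Then (5) reads $G(x_1)=G(x_2)=G(x_3)$. The waves are sinks if $G'(\frac13)<0$ and sources if $G'(\frac13)>0$. The pacemakers are sinks exactly when $\rho>2$.

For a single-hump $G$, the other FPs are easy to locate. If the common value of $G$ is zero, the FP is synchrony or a pacemaker. Otherwise, the symmetry $x\to-x$ lets us assume that it is positive. The lags then lie in $(0,\frac12)$ and sum to 1. Since $G$ takes each value at most twice there, two lags coincide. The FP is therefore a permutation of $(2y,\frac12-y,\frac12-y)$, where

$$\Psi(y):=G(2y)-G(\tfrac12-y)=0,\qquad 0<y<\tfrac14. \tag{10}$$

At such a point $9\sigma=G'(\frac12-y)\,\Psi'(y)$. It is a sink when both factors are negative and a saddle when their signs differ.

The root $y=\frac16$ is the wave. At a root $y<\frac16$, the lag $2y$ is on the rising arc and $\frac12-y$ is on the falling arc. At a root $y>\frac16$, the arcs are exchanged.

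#### Short, medium and long bursts

We introduce the *exponential cell*,

$$Z(\theta)=z_0+\sinh a\theta,\qquad|\theta|<\tfrac12,\quad a>0. \tag{11}$$

As in the 2θ-burster, the odd part of this response advances the cell after mid-burst, delays it before mid-burst, and switches sign in the middle of the silent phase. A negative $z_0$ adds a net delay. Integration of (7) gives, on the rising and falling arcs respectively,

$$G(x)=A\sinh ax,\qquad G(\tfrac12-y)=B\sinh ay, \tag{12}$$

where $A=\frac2a\sinh\frac{aD}2$ and $B=\frac2a\sinh\frac{a(1-D)}2$. In particular, $\rho=B/A$.

**Theorem 2.** *Let*

$$D_*=\frac1a\ln\frac{2+e^{a/2}}{2+e^{-a/2}}.$$

*Then $\frac13<D_*<\frac12$. For $D\ne\frac13,D_*$, every solution of the homogeneous motif of exponential cells converges to a FP, and the complete list of FPs is as follows.*

| Duty cycle | Sinks | Saddles | Sources |
|---|---|---|---|
| $0<D<\frac13$ | 3 pacemakers | 6 | synchrony, 2 waves |
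| $\frac13<D<D_*$ | 3 pacemakers, 2 waves | 6 | synchrony |
| $D_*<D<1$ | 2 waves | 3 pacemakers | synchrony |

*Proof.* The lag $\frac13$ lies on the falling arc for $D>\frac13$ and on the rising arc for $D<\frac13$. This settles the waves.

The ratio $\rho$ decreases strictly with $D$. It equals $2\cosh(a/6)>2$ at $D=\frac13$ and equals 1 at $D=\frac12$. Solving $\rho=2$ gives $D_*$, which settles the pacemakers.

Consider any other root of (10), with common value $G_*>0$. If $y<\frac16$, then $G'(\frac12-y)<0$ and

$$\Psi'(y)=aG_*(2\coth2ay-\coth ay)=aG_*\tanh ay>0.$$

If $y>\frac16$, then $G'(\frac12-y)>0$ and

$$\Psi'(y)=aG_*\bigl[\coth a(\tfrac12-y)-2\coth a(\tfrac12-2y)\bigr]<0.$$

All these FPs are saddles. Their number follows because the indices on a torus sum to zero. Convergence follows from Theorem 1(c). ∎

The first two rows have the same FP counts as the large-scale maps computed in [3] for short and medium bursts, and the waves take over for long bursts in both models. The threshold values depend on the cell: the leech motif still has five rhythms at 50% DC.

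#### Five rhythms of the 2θ-burster

An isolated 2θ-burster [6] obeys

$$\dot\vartheta=f(\vartheta)=\omega-\cos2\vartheta+\alpha\cos\vartheta,\qquad\omega>1+|\alpha|,$$

and is active when $\cos\vartheta<0$. It is mirror symmetric with $z_0=0$. In the sharp limit, $Z(\theta)=1/f(\vartheta(\theta))$ for $0<\theta<\frac12$ (see Models and Methods).

**Theorem 3.** *In the homogeneous motif of 2θ-bursters, the waves are sinks for $\frac13<D<\frac23$ and sources for $D<\frac13$ or $D>\frac23$. The pacemakers are sinks exactly when the speed $f$ at phase $\frac12-h$ is less than $(\omega+1)/2$. With $\mu_\pm=\omega-1\pm|\alpha|$, all five rhythms are sinks whenever*

$$\mu_+(\mu_++2)<4\mu_-(\mu_-+2)\quad\text{and}\quad\frac1{\sqrt{\mu_-}}-\frac1{\sqrt{\mu_+}}>\frac2{\sqrt{\omega+1}}. \tag{13}$$

*Proof.* The speed at the synaptic threshold is $\omega+1$, so the pacemaker criterion is just $\rho>2$.

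The substitution $(\alpha,\vartheta)\to(-\alpha,\vartheta+\pi)$ replaces $Z$, $s$ and $D$ by $-Z$, $1-s$ and $1-D$. Since $Z$ has zero mean, $H$ is unchanged. We may therefore take $\alpha\le0$.

At angular distance $\vartheta\in[0,\frac\pi2]$ from the middle of the silent ($-$) or active ($+$) phase, the speed is

$$f_\mp(\vartheta)=\omega-1+2\sin^2\vartheta\mp|\alpha|\cos\vartheta.$$

With $T_\mp=\int_0^{\pi/2}d\vartheta/f_\mp$, we have $D=T_+/(T_-+T_+)\le\frac12$. Since $f_-$ is increasing, $Z$ increases on $(h,\frac12)$.

If $D<\frac13$, both points $\frac13\pm h$ lie in that interval, so $G'(\frac13)>0$. If $\frac13<D\le\frac12$, then $Z(\frac13+h)<0<Z(\frac13-h)$, so $G'(\frac13)<0$. This settles the waves.

For the last claim, the bounds $\cos^2\vartheta\le\cos\vartheta\le1$ give

$$\mu_-\cos^2\vartheta+(\mu_-+2)\sin^2\vartheta\le f_-\le\mu_-\cos^2\vartheta+(\omega+1)\sin^2\vartheta,$$

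$$\mu_+\cos^2\vartheta+(\omega+1)\sin^2\vartheta\le f_+\le\mu_+\cos^2\vartheta+(\mu_++2)\sin^2\vartheta.$$

We apply the formula $\int_0^{\pi/2}(b\cos^2\vartheta+c\sin^2\vartheta)^{-1}d\vartheta=\pi/(2\sqrt{bc})$. The first condition in (13) then yields $T_-<2T_+$, that is, $D>\frac13$. The second yields $T_--T_+>\pi/(\omega+1)$.

The cell takes time $T_--T_+$ to pass from phase $h$ to phase $\frac12-h$. During this time it slows down and covers an angle less than $\pi/2$. Its final speed is therefore below $(\omega+1)/2$. ∎

For the values $\omega=1.15$ and $\alpha=0.07$ used in [6], the conditions (13) read $0.4884<0.6656$ and $1.40\ldots>1.36\ldots$. Both hold.

#### Nine rhythms of the 2θ-burster

Pacemakers and waves do not exhaust the repertoire of this model.

**Theorem 4.** *Let $r=\cos(3\pi/10)$ and $\alpha=-r\omega$. For all sufficiently large $\omega$, the homogeneous motif of 2θ-bursters has exactly nine sinks, and every solution converges to a FP. Three sinks are the pacemakers. The other six are the permutations of $\pm(2y,\frac12-y,\frac12-y)$ for a single $y$ with $0.15<2y<0.3$.*

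*Proof.* We show that the limit $\omega\to\infty$ has these sinks and only regular FPs. The persistence lemma in Models and Methods then gives the same FP counts for large $\omega$. The continued FPs keep their symmetries by local uniqueness, and Theorem 1(c) gives convergence.

After rescaling time, the limiting speed is $f=1-r\cos\vartheta$. The angle $\chi$ defined by $\tan\frac\chi2=\sqrt{\frac{1+r}{1-r}}\tan\frac\vartheta2$ rotates uniformly and satisfies $(1+r\cos\chi)f=1-r^2$. Since $\chi=\pi+2\pi\theta$, we have, up to a positive factor,

$$Z(\theta)=1-r\cos2\pi\theta,\qquad0<\theta<\tfrac12.$$

At the threshold $f=1$, so $\cos2\pi h=r$ and $h=0.15$. The odd extension of $Z$ is increasing, so $G$ has a single hump. By (7),

$$G'(x)=\begin{cases}2-2r^2\cos2\pi x,&0\le x<h,\\ \sin(4\pi h)\sin2\pi x,&h<x<\frac12-h,\\-2+2r^2\cos2\pi x,&\frac12-h<x\le\frac12.\end{cases}$$

On the middle interval $0<G'<1$, and on the last interval $G'<-2$. The waves are thus sources. Since $r^2=(5-\sqrt5)/8>\frac13$, we have $\rho=(1+r^2)/(1-r^2)>2$, and the pacemakers are sinks.

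It remains to classify the roots $y\ne\frac16$ of (10). A root below $\frac16$ must satisfy $y<h$, so there are three cases.

*Case $0<y\le h/2$.* Here

$$\Psi(y)=2y-\frac{r^2}\pi(\sin4\pi y+\sin2\pi y).$$

This function is strictly convex and vanishes at 0. Any root therefore has $\Psi'>0$ and is a saddle. The endpoint is not a root, because

$$\pi\Psi(h/2)=0.15\pi-r^2(\sin54^\circ+\sin27^\circ)>0.47-0.35\,(0.81+0.5)>0.$$

*Case $h/2<y<h$.* Here $\Psi'=2G'(2y)+G'(\frac12-y)<0$. Also $\Psi(h)<0$, because $G$ attains its maximum at $\frac12-h$. There is exactly one root, and it is a sink. Permutations and $x\to-x$ give six copies.

*Case $y>\frac16$.* At any root, $G'(2y)<-2$ and $0<G'(\frac12-y)<1$. Hence $\Psi'<0$, and the FP is a saddle. ∎

In each of the six additional rhythms, two cells burst in a fixed order with partial overlap. The third bursts in anti-phase with their midpoint.

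### Motifs with unequal synapses

#### Six arbitrary connections

We now return to the exponential cell and let all parameters vary. Put $v_k(\lambda)=\lambda p_k-q_k$ and $G_{\max}=B\sinh ah$. Let $\Lambda$ be the open interval, possibly empty, on which all $|v_k|<G_{\max}$. Define

$$W(\lambda)=\sum_{k=1}^3\operatorname{arsinh}\frac{v_k}B,\qquad\psi_k(\lambda)=\operatorname{arsinh}\frac{v_k}A-\operatorname{arsinh}\frac{v_i}B-\operatorname{arsinh}\frac{v_j}B.$$

Asymmetry displaces the rhythms. We call a sink a *wave* if all three lags are on the falling arc, and *pacemaker $k$* if $x_k$ alone is on the rising arc.

**Theorem 5.** *For every $a>0$, $D\in(0,1)$, $z_0$, frequencies $\nu_i$ and strengths with $p_k>0$, the motif of exponential cells has at most five sinks. There is at most one wave in each direction and at most one pacemaker for each cell. Their synchronization zones are as follows.*

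*(a) The wave of direction $\pm$ exists exactly when $W(\lambda)=\pm a/2$ has a root in $\Lambda$.*

*(b) Pacemaker $k$ exists exactly when $\psi_k$ has three distinct real zeros and the middle one lies in $\Lambda$.*

*In a balanced motif these conditions become, respectively,*

$$\sum_{k=1}^3\operatorname{arsinh}\Bigl(\frac{p_k}{\max_lp_l}\sinh\frac{aD}2\Bigr)>\frac a2,\qquad p_k\sinh\frac{a(1-D)}2>(p_i+p_j)\sinh\frac{aD}2. \tag{14}$$

*Proof.* If two lags are on the rising arc, then $Q$ is negative on the vector of $P$ supported on those two indices. A sink is therefore a wave or a pacemaker.

Suppose that all $x_l=\frac12-y_l$ with $|y_l|<h$. Such a FP is always a sink, since all $\kappa_l>0$. The lags sum to an integer and $|\sum y_l|<\frac32$, so $\sum y_l=\pm\frac12$. By (5) and (12), this is the equation $W(\lambda)=\pm a/2$ with $\lambda\in\Lambda$. Since $W$ is strictly increasing, each sign gives at most one root. This proves (a).

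Suppose next that $|x_k|<\frac12-h$, with the other two lags on the falling arc. The number $x_k-y_i-y_j$ must be an integer. Its modulus is below $\frac12+h<1$, so it is zero. This is the equation $\psi_k(\lambda)=0$ with $\lambda\in\Lambda$.

Along the branches of (5) we have $dx_l/d\lambda=-1/\kappa_l$. Therefore

$$\psi_k'=-a\sum_l\frac1{\kappa_l}=-\frac{a\,\sigma}{\kappa_1\kappa_2\kappa_3}.$$

Exactly one $\kappa_l$ is negative, so the FP is a sink exactly when $\psi_k'>0$.

We now count the zeros of $\psi_k$ on the whole real line. Write $\psi_k=b_1-b_2-b_3$, where the $b_l$ are its three inverse hyperbolic sines. Each $S_l=\sinh b_l$ is an affine function of $\lambda$ with positive slope. The identity $\sinh(b+c)\sinh(b-c)=\sinh^2b-\sinh^2c$ and the addition formula give

$$\prod_{\pm,\pm}\sinh(b_1\pm b_2\pm b_3)=\sum_lS_l^4-2\sum_{l<n}S_l^2S_n^2-4S_1^2S_2^2S_3^2. \tag{15}$$

The right side is a polynomial of degree six in $\lambda$. As $|\lambda|\to\infty$, each $b_l=\operatorname{sign}(\lambda)\ln|\lambda|+O(1)$. Each of the four analytic factors on the left therefore changes sign and has a real zero. Consequently no factor has more than three real zeros, counted with multiplicity, and neither does $\psi_k$.

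Finally, $\psi_k$ runs from $+\infty$ to $-\infty$. A zero with positive slope must have another zero on each side, so it is the middle one of exactly three. Conversely, three distinct zeros are all simple, and the middle one has positive slope. This proves (b) and the bound of five.

If $q=0$, then $W$ and $\psi_k$ are odd. Evaluating $W$ at the endpoint $G_{\max}/\max_lp_l$ of $\Lambda$ gives the first inequality in (14). The middle zero of $\psi_k$ can only be $\lambda=0$, and $\psi_k'(0)>0$ is the second inequality. ∎

By Theorem 2, the bound of five is attained for every $a$.

#### One dominant cell

Take identical exponential cells with $z_0=0$. Let $g_{12}=g_{13}=\gamma\ge1$, with the other strengths equal to 1. Then $p$ is proportional to $(\gamma,1,1)$, and (14) gives the whole bifurcation sequence:

- Both waves are sinks exactly when $\gamma<\sinh\frac{aD}2\big/\sinh\frac{a(1-D)}4$.
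- Pacemakers 2 and 3 are sinks exactly when $\gamma<\rho-1$.
- Pacemaker 1 is a sink exactly when $\gamma>2/\rho$.

For large $\gamma$, only the rhythm led by cell 1 remains.

#### Unbalanced inhibition: phase slipping

Take identical mirror-symmetric cells that inhibition delays on average, so that $m<0$. Let $g_{13}=g_{23}=\gamma$, with the other strengths equal to 1. Then all $p_k=1+2\gamma$, and

$$q=\frac{2m(1-\gamma)}{1+2\gamma}\,(1,-1,0).$$

Equation (5) has no solution once $|q_1|>\max|G|$, and all trajectories then slip.

Theorem 1(c) also fixes the direction of any slipping. The combination $x_1-x_2=2\Delta\phi_{31}-\Delta\phi_{21}$ tends to $-\infty$ if $\gamma<1$ and to $+\infty$ if $\gamma>1$. These are the directions observed in [3] at $\gamma=0.6$ and $\gamma=1.6$.

### Cells without mirror symmetry

The leech motif develops jitter through a torus bifurcation [3]. In the averaged equations, this requires a pair of eigenvalues to cross the imaginary axis. The following criterion applies to any weakly coupled cell, including one with spikes within its bursts.

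**Theorem 6.** *Let $H$ be any periodic $C^1$ function. A FP of (1) can have nonzero purely imaginary eigenvalues only if one of its lags satisfies*

$$H'(x)H'(-x)<0. \tag{16}$$

*Conversely, if (16) holds for some $x$, then such a FP exists for suitable frequencies and six positive strengths.*

*Proof.* Put $c_{ji}=-g_{ji}H'(\phi_i-\phi_j)$. The two eigenvalues for the lags solve $\zeta^2+\tau\zeta+d=0$. Here $\tau$ is the sum of the six $c_{ji}$, and summing the principal minors of the linearization gives

$$d=(c_{12}+c_{21})(c_{13}+c_{23})+c_{12}c_{31}+c_{21}c_{32}+c_{13}c_{32}+c_{23}c_{31}+c_{31}c_{32}.$$

We must decide when $\tau=0$ and $d>0$ can hold together.

Suppose that $\tau=0$ and that no pair $c_{ij},c_{ji}$ has strictly opposite signs. Two of the three pairs share a sign. Relabeling the cells and negating all coefficients both preserve $d$, so we may assume $c_{13},c_{31},c_{23},c_{32}\ge0$. Let $b$ be their sum. Then $c_{12}+c_{21}=-b$, and both terms are nonpositive. Hence

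$$d\le c_{13}(c_{32}-b)+c_{23}(c_{31}-b)+\bigl[c_{31}c_{32}-b\min(c_{31},c_{32})\bigr]\le0.$$

For the converse, (16) lets us choose phases at which $c_{12}>0$, $c_{31}>0$ and $c_{21}<0$. Set $g_{12}=g_{31}=1$ and $g_{13}=g_{23}=g_{32}=\eta$, with $\eta>0$ small. Choose $g_{21}>0$ so that $\tau=0$. Then $d=c_{12}c_{31}+O(\eta)>0$. Finally, choose the $\nu_i$ so that the right sides of (1) vanish at these phases. ∎

Two of the earlier results also extend beyond mirror symmetry.

First, in the one-way ring $g_{21}=g_{32}=g_{13}=0$, Eq. (1) takes the form (2) with $m=\int H$ and $G(x)=m-H(-x)$. The proof of Theorem 1 used only this form and the zero mean of $G$. That theorem therefore holds for one-way rings of any cell type.

Second, at a wave of the homogeneous motif, the eigenvalues have real part $\frac32[H'(\frac13)+H'(-\frac13)]$. For sharp synapses this depends only on the odd part of $Z$. By (7), both waves are stable for all $\frac13<D<\frac23$ whenever $Z$ is continuous and $Z(\theta)>Z(-\theta)$ on $(0,\frac12)$.

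## Discussion

#### Summary of the results

For mirror-symmetric cells, the energy (4) gives an explicit form to the pseudo-potential proposed in [6], and it remains valid when all synapses differ. For exponential cells, Theorem 5 replaces the sketch of synchronization zones in [3] with exact conditions over the whole parameter space. Theorem 2 proves that the DC alone can take a motif through three, five and two rhythms, with no other attractor.

The bound of five depends on the cell, as Theorem 4 shows. More than five locked states have been seen before, through spike interactions near synchrony [3,19] or through delays that stabilize synchrony [7]. Abstract coupling functions can also be designed to stabilize prescribed cluster states [20]. The nine rhythms found here occur in an existing model with equal synapses, no spikes and no delays. We have established them for large $\omega$, far from the value used in [6].

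#### Limitations and open problems

The conclusions for the full network require sufficiently steep synapses and then sufficiently weak coupling. We have not estimated these bounds, and they need not be uniform near bifurcations.

The restriction matters. The simulations in [6] show five rhythms near 50% DC, and slipping when one reciprocal pair is strengthened. In the averaged equations of that model, $\rho=1$ at $D=\frac12$, and every motif of identical cells is balanced. Neither observation is therefore a feature of the weak coupling limit.

We have also not proved the numerical phase portraits of the leech motif. Only the last subsection of the Results applies to cells without mirror symmetry. Bounding the number of rhythms for such cells, and for fully connected networks of four or more cells, remains open.

## Models and Methods

#### Weakly coupled networks

Consider a smooth network

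$$\dot X_i=\mathcal F(X_i)+\varepsilon\Bigl[\mathcal F_i(X_i)+\sum_jg_{ji}\Gamma(X_j)\,\mathcal B(X_i)\Bigr],$$

in which $\mathcal F$ has an exponentially stable cycle of period 1. We use the standard reduction theorem [9,21]. For small $\varepsilon$, the network has an attracting invariant 3-torus, and every nearby solution approaches a solution on it. On this torus,

$$\dot\theta_i=1+\varepsilon\Bigl[n_i(\theta_i)+Z(\theta_i)\sum_jg_{ji}s(\theta_j)\Bigr]+O(\varepsilon^2), \tag{17}$$

with the remainder bounded in $C^1$. Here $s=\Gamma$, $Z=\nabla\theta\cdot\mathcal B$ and $n_i=\nabla\theta\cdot\mathcal F_i$ are evaluated on the cycle, and $\nu_i$ is the mean of $n_i$.

Integrating over one cycle of cell 1 gives the return map $\Pi(x)=x+\varepsilon F(x)+O(\varepsilon^2)$ in $C^1$, where $F$ is the vector field for the lags obtained from (1). The exponential cell is realized by (17) with no remainder, $n_i=\nu_i$, and the jumps of $Z$ and $s$ smoothed.

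#### The 2θ network and the sharp limit

With sigmoid steepness $K$, the network of [6] is

$$\dot\vartheta_i=f(\vartheta_i)-\varepsilon\tanh\Bigl(\frac K2\sin\vartheta_i\Bigr)\sum_j\frac{g_{ji}}{1+e^{K\cos\vartheta_j}}.$$

Put $\theta=0$ at $\vartheta=\pi$ and measure time in periods. Then $Z=-\tanh(\frac K2\sin\vartheta)/f$ and $s=1/(1+e^{K\cos\vartheta})$. Since $f$ is even about $\pi$, the function $\vartheta(\theta)-\pi$ is odd. Hence $Z$ is odd and $s$ is even for every $K$.

For either cell model, the smooth responses $Z_K$ converge boundedly to $Z$, and locally uniformly away from its jumps. The activations $s_K$ are monotone on each half-cycle and converge to the indicator of $|\theta|<h$. Thus $H_K\to H$ uniformly. Moreover,

$$H_K'(x)=-\int Z_K(\theta+x)s_K'(\theta)\,d\theta\ \longrightarrow\ Z(x+h)-Z(x-h)$$

locally uniformly wherever $x\pm h$ avoids the jumps. By (7), the same two kinds of convergence hold for the rescaled functions as $\omega\to\infty$ in Theorem 4.

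#### Persistence of the phase portraits

Each regular FP persists, with its type, by the implicit function theorem. The following lemma shows that the complete lists persist too. It allows perturbations that break mirror symmetry.

**Lemma.** *Let $F$ be the right side of (2), with all FPs regular. Let $\tilde F$ be a periodic Lipschitz field, sufficiently close to $F$ uniformly on the torus and in $C^1$ on fixed neighborhoods of the FPs. Then the zeros of $\tilde F$ correspond one-to-one to those of $F$, with the same types. For small $\varepsilon$, the same holds for the FPs of the map $x\mapsto x+\varepsilon\tilde F(x)$, and every orbit of this map converges to a FP or slips. If $q=0$, every orbit converges.*

*Proof.* Each zero $z_n$ of $F$ continues to a unique nearby zero $\tilde z_n$ of the same type. There are no others, since $|F|$ is bounded below away from its zeros. The multipliers of the map are $1+\varepsilon\zeta$, where $\zeta$ ranges over the eigenvalues of $D\tilde F$. The types therefore agree for small $\varepsilon$.

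Choose smooth periodic cutoffs $\beta_n$ with disjoint supports, equal to 1 near $z_n$. Set

$$R(x)=x+\sum_n\beta_n(x)(z_n-\tilde z_n),\qquad\tilde E=E\circ R.$$

On a small fixed disc about $z_n$, with gradients taken in $P$,

$$\nabla\tilde E\cdot\tilde F=(\nabla E\cdot F)\circ R+(\nabla E\circ R)\cdot(\tilde F-F\circ R).$$

By (6) and regularity, the first term is at most $-c_1|x-\tilde z_n|^2$. Both factors of the second term vanish at $\tilde z_n$. One is Lipschitz, and the other has an arbitrarily small derivative. The second term is therefore at most $\frac12c_1|x-\tilde z_n|^2$.

Outside the discs, $\nabla\tilde E\cdot\tilde F$ stays below a negative constant by uniform closeness. Thus $\nabla\tilde E\cdot\tilde F\le-c_2|\tilde F|^2$ everywhere. Since $\nabla\tilde E$ is Lipschitz,

$$\tilde E(x+\varepsilon\tilde F)-\tilde E(x)\le-(c_2\varepsilon-C\varepsilon^2)\,|\tilde F(x)|^2,$$

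with constants independent of $\tilde F$.

If $\tilde E$ is bounded below along an orbit, then $\tilde F$ and the step lengths tend to zero, so the orbit converges to one of the isolated FPs. Otherwise the orbit slips, because $\tilde E+\sum_kq_kx_k/p_k$ is bounded. ∎

Regularity is typical for both cell models. For fixed strengths, the FPs are preimages of the constant vector in (2) under the piecewise smooth map $x\mapsto-M(G(x_1),G(x_2),G(x_3))^{\top}$. The lines on which $G$ has corners have images of measure zero. By Sard's theorem, so do the critical points. All FPs are therefore regular for almost every choice of frequencies.
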